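\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sh}{\operatorname{Sh}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Properly Colored Linkages]{Properly Colored Linkages and Cycles through Prescribed Vertices in Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A walk in an edge-colored graph is {\em properly colored} if consecutive edges have different colors. Deciding whether a properly colored cycle passes through two given vertices is NP-complete in general. The algorithms known for complete graphs restrict either the number of colors or the number of given vertices. We show that, for every fixed $k$, a shortest properly colored cycle through $k$ given vertices of a complete graph can be found in polynomial time, with any number of colors. Our results are the following:
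(i) a decomposition of each walk of a minimum linkage into a bounded core and two {\em arms}, on which the coloring determines a direction;
(ii) a polynomial time algorithm for finding $k$ properly colored walks with prescribed end edges and minimum total length, under arbitrary positive capacities on vertices and edges; and
(iii) as a special case, a polynomial time algorithm for $k$ arc-disjoint paths in semicomplete multipartite digraphs.
Unlike its directed counterpart, the cycle problem becomes NP-complete when the vertex set is a union of two cliques.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This paper solves the linkage problem for properly colored paths in complete graphs. We begin with an outline of the problem and the results.

A path or cycle in an edge-colored graph is {\em properly colored}, or {\em PC}, if no two consecutive edges have the same color. This notion contains both the directed paths of digraph theory and the alternating paths of matching theory. A single PC path between two vertices can be found by a matching algorithm; see Gutin and Kim~\cite{gk}. In contrast, finding a PC cycle through two given vertices is NP-hard~\cite{bms}, as is the corresponding problem for digraphs~\cite{fhw}.

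Complete graphs are therefore a natural setting for such problems. Benkouar, Manoussakis, and Saad~\cite{bms} and Chou et al.~\cite{chou} studied PC cycles and paths through prescribed vertices of a complete graph in 1994. Their algorithms treat one prescribed vertex or two colors, and leave the following question.
\begin{quote}
For fixed $k$, can we decide in polynomial time whether an edge-colored complete graph has a PC cycle, or a PC path with given ends, through $k$ given vertices?
\end{quote}
To our knowledge, this question has remained open. We answer it affirmatively. The number of colors may be part of the input, the order of the vertices may be prescribed, and the algorithm returns a shortest solution. More precisely, we obtain the following.
\begin{enumerate}
\item Consider $k$ PC walks with prescribed first and last edges that respect given positive capacities and have minimum total length. Each walk consists of a core with $O(k)$ edges and two arms leading away from it. Apart from a set of pairs of bounded degree, the colors along an arm determine the colors between its vertices (Theorem~\ref{thm:arms}).
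\item For fixed $k$, such a system of walks can be computed in polynomial time (Theorem~\ref{thm:main}). This covers vertex-disjoint paths, edge-disjoint trails, and the question above (Corollary~\ref{cor:cycle}).
\item For fixed $k$, the $k$ arc-disjoint paths problem is solvable in polynomial time in semicomplete multipartite digraphs (Corollary~\ref{cor:smd}).
\end{enumerate}
The second result extends the theorem of Chudnovsky, Scott, and Seymour~\cite{css} on disjoint paths in tournaments, and its proof adapts their rerouting method. We prove all three results from first principles.

Section~\ref{sec:def} fixes terminology, and Section~\ref{sec:known} describes earlier work and the difficulty caused by colors. Section~\ref{sec:basic} collects elementary lemmas. Section~\ref{sec:arms} determines the structure of one walk, and Section~\ref{sec:order} relates different walks to each other. Section~\ref{sec:hard} shows the limits of the hypotheses. The algorithms appear in Section~\ref{sec:alg}, and Section~\ref{sec:conclusion} lists what remains open.

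\section{Definitions}\label{sec:def}
\subsection{Graphs}
Graphs are finite and loopless, may have parallel edges, and carry a color on each edge. A graph $G$ is {\em complete} if any two distinct vertices are joined by at least one edge. In this case, we fix one {\em reference edge} between any two distinct vertices $u$ and $v$, and denote its color by $c(uv)$. Whenever a proof joins two vertices by a new edge, it uses the reference edge. We write $N=|V(G)|+|E(G)|$.

A digraph is {\em semicomplete multipartite} if its vertex set has a partition into classes such that two vertices are joined by at least one arc exactly when they belong to different classes.

\subsection{Walks}
We write a walk as $x_0x_1\cdots x_m$, with its edges understood. Its {\em length} is $m$. The indices $0,\ldots,m$ are its {\em positions}, and $1,\ldots,m-1$ are its {\em inner} positions. The walk is PC if, at each inner position, the two edges have different colors. Its {\em end edges} are its first and last edges, each taken together with the direction in which it is traversed. A {\em trail} is a walk without repeated edges.

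\subsection{Routings}
Let $Q$ be a tuple of walks. Its {\em length} is the sum of their lengths. The {\em load} of a vertex is the number of positions that it occupies in $Q$. The load of an edge is the number of times that it is traversed, in either direction. A vertex or edge is {\em used} by $Q$ if its load is positive.

An {\em instance} consists of a complete graph $G$, a {\em capacity} in $\{1,2,\ldots\}\cup\{\infty\}$ for each vertex and edge, and $k\ge 1$ {\em demands}. Each demand prescribes the two end edges of a walk. A {\em routing} is a $k$-tuple of PC walks that have the prescribed end edges and whose loads do not exceed the capacities. A routing of least length is {\em minimum}.

If every capacity is $1$, a routing consists of vertex-disjoint PC paths. If the edges have capacity $1$ and the vertices have capacity $\infty$, it consists of edge-disjoint PC trails.

\subsection{Constants}
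We use the following numbers, which depend only on $k$:
\begin{gather*}
K=2k,\qquad d=6k+1,\qquad g=16d+2,\qquad w=3K,\qquad q=Kwd+K^2,\\
n_0=k(2g+2w+4),\qquad M=n_0+Kwd+K^2q+2K.
\end{gather*}
Thus $M=O(k^5)$.

\section{Linkage Algorithms and the Aim of This Paper}\label{sec:known}
\subsection{Known Algorithms}
The closest results for edge-colored graphs are the following.
\begin{itemize}
\item Benkouar, Manoussakis, and Saad~\cite{bms} find a PC cycle in a complete graph through one given vertex, and through two given vertices if there are two colors. Chou et al.~\cite{chou} treat PC paths through given vertices in complete graphs with two colors.
\item Manoussakis~\cite{man} finds a fixed number of disjoint PC paths with given ends in a complete graph. The colors at the ends are unrestricted, so these paths cannot in general be concatenated into a PC cycle.
\item Bang-Jensen, Bessy, and Reinald~\cite{bbr} give a linkage algorithm for acyclic $2$-edge-colored graphs.
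\end{itemize}

For digraphs, the relevant results are the next two theorems.

\begin{theorem}[Chudnovsky, Scott, and Seymour~\cite{css,css2}]\label{thm:css}
For fixed $k$, the $k$ vertex-disjoint paths problem is solvable in polynomial time in semicomplete multipartite digraphs. The same holds for digraphs given with a partition into a fixed number of semicomplete subdigraphs.
\end{theorem}

\begin{theorem}[Fradkin and Seymour~\cite{fs}]\label{thm:fs}
For fixed $k$, the $k$ arc-disjoint paths problem is solvable in polynomial time in digraphs of bounded independence number.
\end{theorem}

Bang-Jensen and Maddaloni~\cite{bm} solved the arc-disjoint problem for further classes, including quasi-transitive and extended semicomplete digraphs.

\subsection{Limitations of the Known Algorithms}
Complete graphs with two colors have a well-understood cycle structure, described by Saad~\cite{saad}. Its direct analogue fails for three or more colors; see~\cite{gk}.

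The method of~\cite{css} does not apply directly either. On a shortest path in a tournament, every chord points backward. Hence, a short segment of the path recognizes all the earlier vertices, and an algorithm can avoid them without remembering them. An edge-colored graph has no given directions. Whether a chord is a shortcut depends on the colors that the path uses at both of its ends, and an algorithm cannot remember these colors for all earlier vertices.

Regarding arc-disjoint paths, semicomplete multipartite digraphs have unbounded independence number, and they need not be quasi-transitive or extended semicomplete. We know of no earlier algorithm for this class for general fixed $k$.

\subsection{Our Approach}
We show that a walk in a minimum routing has a direction of its own, which changes at most once. If the walk is grown outward from the place of this change, then a short segment again recognizes almost all earlier vertices of its arm.

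We then choose an order in which to grow the arms. The cyclic rerouting used for this purpose, and the idea of recording a short segment together with a bounded set of exceptions, come from~\cite{css}. We adapt them to colors and to walks that share vertices, which allows one algorithm to handle both vertex and edge capacities. Our exponent is larger than that of~\cite{css}, and we have not tried to optimize it.

\section{Elementary Properties}\label{sec:basic}
\subsection{On Minimum Routings}
In this subsection and in Sections~\ref{sec:arms} and~\ref{sec:order}, we fix an instance and a minimum routing $R$. Because all capacities are positive, we have the following, which is the only way in which we use minimality.

\begin{observation}\label{obs:min}
Let $R'$ be a $k$-tuple of PC walks with the prescribed end edges. Suppose that each vertex or edge used by $R$ has no greater load in $R'$, and that every other vertex or edge has load at most one in $R'$. Then $R'$ has at least as many positions as $R$.
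\end{observation}

\begin{definition}
Two vertices {\em clash} if they are equal or are joined by an edge used by $R$.
\end{definition}

The next lemma shows that clashes are rare.

\begin{lemma}\label{lem:clash}
Each vertex occupies at most two inner positions of each walk of $R$. Consequently, it has load at most $4k$ and clashes with at most $d$ vertices.
\end{lemma}
\begin{proof}
Let $x_0\cdots x_m$ be a walk of $R$, and let $a_i$ be the color of its edge from position $i$ to position $i+1$. Suppose that $i<j$ are inner positions with $x_i=x_j$. Then $a_{i-1}=a_j$, since otherwise we can delete the closed subwalk between them. If three inner positions $i<j<l$ carry the same vertex, then $a_j=a_{i-1}=a_l=a_{j-1}$, although the walk is PC. This proves the first statement.

A vertex also occupies at most two end positions of each walk. Thus, each walk visits it at most four times and joins it to at most six other vertices.
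\end{proof}

\subsection{On Digraphs}
The following construction is known for multipartite tournaments; see Li, Broersma, and Zhang~\cite{lbz}. Let $D$ be a digraph whose vertex set is partitioned into independent classes, and give each class its own color. Replace each arc by an edge that has the color of the class of its tail. Additionally, join any two vertices of the same class by an edge that has the color of this class. We denote the resulting graph by $G(D)$. It is complete if $D$ is semicomplete multipartite with these classes.

\begin{lemma}\label{lem:digraph}
Directed walks and cycles of $D$ are PC in $G(D)$. Conversely, a PC walk whose last edge is an arc traversed forward is a directed walk of $D$, and every PC cycle is a directed cycle of $D$ in one of its two directions.
\end{lemma}
\begin{proof}
Consecutive arcs have their tails in different classes, which proves the first statement. Suppose that a PC walk traverses an arc backward or traverses an edge inside a class. It then arrives at a vertex $v$ with the color of the class of $v$. The only edges of another color at $v$ are the arcs entering $v$. Hence, the next step, and by induction every later step, traverses an arc backward. Both remaining statements follow.
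\end{proof}

\section{Structure of a Walk in a Minimum Routing}\label{sec:arms}
Throughout this section, $P=x_0\cdots x_m$ is a walk of $R$, and $a_i$ is the color of its edge from position $i$ to position $i+1$.

\begin{definition}
A {\em chord} is a pair $(i,j)$ of inner positions with $i<j$ such that $x_i$ and $x_j$ do not clash. In particular, $j\ge i+2$. The chord is {\em left} if $c(x_ix_j)=a_{i-1}\ne a_j$, and {\em right} if $c(x_ix_j)=a_j\ne a_{i-1}$.
\end{definition}

The next two lemmas exclude shortcuts that use one chord and two chords, respectively.

\begin{lemma}\label{lem:one}
Every chord $(i,j)$ satisfies $c(x_ix_j)\in\{a_{i-1},a_j\}$. Hence, it is left or right whenever $a_{i-1}\ne a_j$.
\end{lemma}
\begin{proof}
Otherwise, $x_0\cdots x_ix_j\cdots x_m$ is PC, which contradicts Observation~\ref{obs:min}.
\end{proof}

\begin{lemma}\label{lem:two}
There are no right chord $(i,j)$ and left chord $(i',j')$ such that $i+2\le i'\le j<j'$ and $\{x_i,x_j\}\ne\{x_{i'},x_{j'}\}$.
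\end{lemma}
\begin{proof}
Given such chords, consider the walk
\[
x_0\cdots x_i\;\,x_jx_{j-1}\cdots x_{i'}\;\,x_{j'}\cdots x_m .
\]
Its two new edges have colors $a_j$ and $a_{i'-1}$. It is PC at positions $i$ and $j'$ of $P$, because $a_j\ne a_{i-1}$ and $a_{i'-1}\ne a_{j'}$. At each position from $i'$ to $j$, it has the same two colors as $P$; this is also true if $i'=j$. The new edges are distinct and are not used by $R$, and position $i+1$ is omitted. This contradicts Observation~\ref{obs:min}.
\end{proof}

Completeness of $G$ now extends this restriction to chords that are far apart.

\begin{lemma}\label{lem:far}
If $(i,j)$ is a right chord and $(i',j')$ is a left chord, then $i'\le j+2g+1$.
\end{lemma}
\begin{proof}
Suppose that $i'\ge j+2g+2$. Among any $g$ consecutive edges of $P$, at least $g/2=8d+1$ avoid a given color. By Lemma~\ref{lem:clash}, at most $2d$ inner positions carry a vertex that clashes with a given vertex. Therefore, we can choose
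\begin{itemize}
\item a position $v$ with $j+g+2\le v\le j+2g+1$ such that $a_v\ne a_{j-1}$ and $x_v$ clashes with neither $x_i$ nor $x_j$; and then
\item a position $u$ with $j+2\le u\le j+g+1$ such that $a_{u-1}\ne a_{i'}$ and $x_u$ clashes with none of $x_j,x_v,x_{i'},x_{j'}$.
\end{itemize}
By Lemma~\ref{lem:one}, each of $(j,v)$ and $(u,i')$ is a left or right chord. Applied to $(i,j)$ and $(j,v)$, Lemma~\ref{lem:two} shows that $(j,v)$ is right. Applied to $(u,i')$ and $(i',j')$, it shows that $(u,i')$ is left. However, $j+2\le u\le v<i'$ and $x_u\notin\{x_j,x_v\}$. Thus, $(j,v)$ and $(u,i')$ contradict Lemma~\ref{lem:two}.
\end{proof}

\begin{definition}
Let $\ell$ be the least $j$ for which some $(i,j)$ is a right chord, and let $\ell=m$ if there is no right chord. Let $\ell'=\min\{m,\ell+2g+2\}$. The {\em core} of $P$ is $x_{\ell-1}\cdots x_{\ell'}$. The {\em arms} of $P$ are
\[
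x_{\ell-1}x_{\ell-2}\cdots x_0\qquad\text{and}\qquad x_{\ell'}x_{\ell'+1}\cdots x_m ,
\]
each directed away from the core as written. An arm may have length zero.
\end{definition}

When we write an arm as $y_0\cdots y_r$, we denote by $f_j$ the color of its edge from position $j$ to position $j+1$. We call $f_j$ the {\em exit color} of position $j$. The following theorem is the structural basis of the algorithm.

\begin{theorem}\label{thm:arms}
The core of $P$ has between $1$ and $2g+3$ edges. Each arm $y_0\cdots y_r$ of $P$ satisfies
\[
c(y_iy_j)=f_j
\]
whenever $0\le i<j<r$ and $y_i$ and $y_j$ do not clash.
\end{theorem}
\begin{proof}
The first statement holds by definition. In the second, the two positions form a chord of $P$. On the first arm, this chord is not right, by the choice of $\ell$. If the second arm has positive length, then a right chord ends at $\ell$ and $\ell'=\ell+2g+2$. Hence, no chord on this arm is left, by Lemma~\ref{lem:far}. In both cases, Lemma~\ref{lem:one} gives the stated color.
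\end{proof}

\section{Relationship between the Arms}\label{sec:order}
\subsection{Shadows}
The routing $R$ has $K$ arms. We first describe, by a bounded amount of data, the region that an arm has left behind.

\begin{definition}
A {\em probe} is a list $(z_1,\gamma_1),\ldots,(z_w,\gamma_w)$ of pairs, each consisting of a vertex and a color of $G$. Its {\em shadow} is the set of vertices $v\notin\{z_1,\ldots,z_w\}$ with $c(z_jv)=\gamma_j$ for all $j$.

Let $Y=y_0\cdots y_r$ be an arm, and let $w<t\le r$. The {\em window} of $Y$ at $t$ consists of the positions $t-w,\ldots,t-1$. We denote by $\Sh(Y,t)$ the shadow of the probe formed by the pairs $(y_j,f_j)$ for $j$ in this window.
\end{definition}

Lemma~\ref{lem:past} concerns the vertices that the arm has already visited, and Lemma~\ref{lem:unused} concerns those that $R$ never visits.

\begin{lemma}\label{lem:past}
If $w<t\le r$, then at most $wd$ vertices of $\{y_0,\ldots,y_t\}$ lie outside $\Sh(Y,t)$.
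\end{lemma}
\begin{proof}
At most $wd$ vertices clash with a vertex of the window. If $i\le t$ and $y_i$ is not one of them, then $i<t-w$. Theorem~\ref{thm:arms} now gives $y_i\in\Sh(Y,t)$.
\end{proof}

\begin{lemma}\label{lem:unused}
Let $w<t<r$. If $v\in\Sh(Y,t)$ is not used by $R$, then $v\in\Sh(Y,t+1)$.
\end{lemma}
\begin{proof}
Suppose not; then $c(vy_t)\ne f_t$. Choose $j\in\{t-w,t-w+1\}$ with $f_j\ne c(vy_t)$. As $c(y_jv)=f_j$, the walk $y_0\cdots y_j\,v\,y_t\cdots y_r$ is PC. It has the same end edges as $Y$, because $j\ge 1$ and $t<r$. It replaces at least $w-1\ge 5$ edges by two distinct edges not used by $R$. Substituting it for $Y$ contradicts Observation~\ref{obs:min}.
\end{proof}

\subsection{Advancing an Arm}
It remains to control the vertices that will be visited later. Assign to each arm $Y=y_0\cdots y_r$ an integer $t(Y)$ with $\min\{w,r\}\le t(Y)\le r$. The arm is {\em unfinished} if $t(Y)<r$. The positions $u$ with $t(Y)<u<r$, and the vertices occupying them, are {\em pending} on $Y$.

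The next lemma is the counterpart of the enumeration argument in~\cite[Section~2]{css}.

\begin{lemma}\label{lem:advance}
If some arm is unfinished, then there is an unfinished arm $Y$ such that, for every arm $Y'$, the set $\Sh(Y,t(Y)+1)$ contains fewer than $q$ vertices pending on $Y'$.
\end{lemma}
\begin{proof}
Suppose the contrary. An arm with a pending vertex is unfinished. Hence, there are distinct unfinished arms $Y_1,\ldots,Y_p$, where $1\le p\le K$, such that
\[
X_i:=\Sh(Y_i,t(Y_i)+1)
\]
contains at least $q$ vertices pending on $Y_{i+1}$. Indices of arms are taken modulo $p$. We construct a shorter routing.

Let $W_i$ be the window of $Y_i$ at $t(Y_i)+1$. As $w\ge 3p$, it contains disjoint blocks $B_{i,1},\ldots,B_{i,p}$, in this order, each consisting of three consecutive positions. At most $Kwd$ vertices clash with a vertex of one of these windows. Since $q=Kwd+K^2$, we can choose pending positions
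\[
b_{i,1}<\cdots<b_{i,p}
\]
on each $Y_i$ so that their vertices lie in $X_{i-1}$, all $p^2$ chosen vertices are distinct, and none of them clashes with a vertex of any $W_j$. We call these positions {\em targets}. The targets on $Y_i$ come after $W_i$. The following two facts hold.
\begin{itemize}
\item The reference edge from a position of $W_i$ to a target on $Y_{i+1}$ has the exit color of the former position, by the definition of $X_i$.
\item The reference edge from a target on $Y_i$ to a position of $W_i$ has the exit color of the target, by Theorem~\ref{thm:arms}.
\end{itemize}

For each $i$, define a walk $Y_i^*$ as follows. Every choice below is possible because consecutive positions have different exit colors.
\begin{enumerate}
\item Follow $Y_i$ from its start to one of the first two positions of $B_{i,1}$ whose exit color differs from that of $b_{i+1,1}$. Move to $b_{i+1,1}$.
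\item For $h=1,\ldots,p-1$, proceed as follows. From $b_{i+h,h}$, move to one of the first two positions of $B_{i+h,h+1}$ whose exit color differs from that of $b_{i+h,h}$. If its exit color equals that of $b_{i+h+1,h+1}$, take one step along $Y_{i+h}$. Then move to $b_{i+h+1,h+1}$.
\item Having reached $b_{i+p,p}=b_{i,p}$, follow $Y_i$ to its end.
\end{enumerate}
Each edge of $Y_i^*$ has the exit color of the position that it leaves, and these colors differ at consecutive steps. Thus, $Y_i^*$ is PC. It has the same end edges as $Y_i$, because $W_i$ does not contain position $0$ and no target is a last position. We can therefore substitute $Y_i^*$ for $Y_i$ for all $i$ simultaneously, even if two of these arms belong to the same walk of $R$.

Each block and each target serves exactly one of the new walks. Hence, no position of $R$ and no edge traversal of $R$ is taken twice. Each new edge joins a target vertex to a window vertex, so it is not used by $R$. The target vertices are distinct and are not window vertices, and two new edges at the same target have different colors. Therefore, the new edges are pairwise distinct. Finally, the third position of $B_{1,1}$ is omitted. This contradicts Observation~\ref{obs:min}.
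\end{proof}

\subsection{Growing a Minimum Routing}
We now combine the three lemmas of this section. The following notions depend only on the instance, and not on $R$.

\begin{definition}
Let $\mathcal S$ be the family of vertex sets that differ in at most $M$ vertices from a union of at most $K$ shadows of probes. The empty union is allowed.

A {\em stage} is a pair $(Q,S)$ with the following properties:
\begin{enumerate}
\item $Q$ is a $k$-tuple of PC walks of positive length that respects the capacities and has vertex loads at most $4k$;
\item $S\in\mathcal S$; and
\item at most $M$ vertices are {\em open}, that is, used by $Q$ and not in $S$.
\end{enumerate}
A stage is {\em initial} if $S=\emptyset$ and $Q$ has at most $n_0$ positions. A stage $(Q',S')$ is a {\em successor} of $(Q,S)$ if $S\subseteq S'$ and $Q'$ is obtained by extending one walk of $Q$, at either end, by one edge whose ends both lie outside $S$.
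\end{definition}

\begin{theorem}\label{thm:grow}
There is a sequence of stages $(Q_0,S_0),\ldots,(Q_T,S_T)$ in which the first is initial, each of the others is a successor of the preceding one, and $Q_T=R$.
\end{theorem}
\begin{proof}
Start with $t(Y)=\min\{w,r\}$ for each arm $Y$ of length $r$. While some arm is unfinished, take an arm $Y$ given by Lemma~\ref{lem:advance} and increase $t(Y)$ by one. Call an arm {\em started} once its value has been increased.

After $\tau$ steps, let $Q_\tau$ consist of the cores, extended along each arm $Y$ up to position $t(Y)$. These are subwalks of the walks of $R$, so they satisfy the first condition for a stage by Lemma~\ref{lem:clash}. The last tuple is $R$. The tuple $Q_0$ has at most $n_0\le M$ positions, and we set $S_0=\emptyset$.

Let $\tau\ge 1$. Let $U_\tau$ be the union of the sets $\Sh(Y,t(Y))$ over the started arms. Let $F_\tau$ be the set of ends of the edge traversals of $R$ that are not yet in $Q_\tau$. Define
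\[
S_\tau=\bigl(V(Q_\tau)\setminus F_\tau\bigr)\cup\bigl(U_\tau\setminus V(R)\bigr).
\]
Each vertex of $Q_\tau$ belongs to $Q_0$ or to the traversed part of a started arm. Hence, Lemma~\ref{lem:past} gives
\begin{equation}\label{eq:past}
|V(Q_\tau)\setminus U_\tau|\le n_0+Kwd .
\end{equation}
When an arm is advanced, its new shadow contains fewer than $q$ pending vertices of each arm. This remains true until it is advanced again, because the sets of pending vertices only shrink. Apart from at most two vertices for each arm, every vertex of $F_\tau$ is pending. Therefore,
\begin{equation}\label{eq:future}
|U_\tau\cap F_\tau|\le K^2q+2K .
\end{equation}

As $V(R)=V(Q_\tau)\cup F_\tau$, we have
\[
S_\tau\setminus U_\tau\subseteq V(Q_\tau)\setminus U_\tau
\qquad\text{and}\qquad
U_\tau\setminus S_\tau\subseteq U_\tau\cap F_\tau .
\]
Thus, $S_\tau\in\mathcal S$. Each open vertex lies in $V(Q_\tau)\cap F_\tau$, so it is counted in \eqref{eq:past} or \eqref{eq:future}. Hence, there are at most $M$ open vertices, and $(Q_\tau,S_\tau)$ is a stage.

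The set $V(Q_\tau)\setminus F_\tau$ only grows with $\tau$. So does $U_\tau\setminus V(R)$, by Lemma~\ref{lem:unused}. Thus, $S_\tau\subseteq S_{\tau+1}$. Finally, the ends of the next edge belong to $F_\tau$, which is disjoint from $S_\tau$. Both requirements on a successor are trivial for $\tau=0$, and the proof is complete.
\end{proof}

\section{Limits of the Hypotheses}\label{sec:hard}
The next proposition shows that the second statement of Theorem~\ref{thm:css} has no analogue for edge-colored graphs, unless $\mathrm P=\mathrm{NP}$.

\begin{proposition}\label{prop:hard}
It is NP-complete to decide whether a graph has a PC cycle through two given vertices, even if there are two colors and the vertex set is given as a union of two cliques.
\end{proposition}
\begin{proof}
Membership in NP is clear. Fortune, Hopcroft, and Wyllie~\cite{fhw} proved that it is NP-complete to decide whether a digraph has a directed cycle through two given vertices. Subdividing every arc preserves the answer and yields a bipartite digraph $D$. The graph $G(D)$ has two colors, and its two classes are cliques. By Lemma~\ref{lem:digraph}, its PC cycles are exactly the directed cycles of $D$.
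\end{proof}

\begin{remark}
The number $k$ must also be fixed. If $k$ is part of the input, the vertex-disjoint paths problem is NP-complete in tournaments; see Gomes, Lopes, and Sau~\cite{gls}. For each terminal pair $(s,t)$, add new vertices $s'$ and $t'$ with arcs $s's$ and $tt'$, and extend the result to a tournament $D$ arbitrarily. Prescribe these arcs as end edges in $G(D)$, with all capacities equal to $1$. By Lemma~\ref{lem:digraph}, a routing exists if and only if the original paths exist.
\end{remark}

\section{Algorithmic Results}\label{sec:alg}
\subsection{Signatures of Stages}
There can be exponentially many stages, but little information is needed to extend one.

\begin{definition}
The {\em signature} of a stage $(Q,S)$ consists of the set $S$, the end edges of each walk of $Q$, the open vertices with their loads, and the loads of the edges that join two open vertices.
\end{definition}

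\begin{lemma}\label{lem:count}
The family $\mathcal S$ and the initial stages can be listed in $N^{O(k^5)}$ time. There are $N^{O(k^6)}$ signatures.
\end{lemma}
\begin{proof}
A member of $\mathcal S$ is specified by at most $K$ probes and at most $M$ further vertices. An initial stage is specified by at most $n_0$ vertices and $n_0$ edges, divided into $k$ walks. In any stage, the open vertices occupy at most $4kM$ positions, and at most $4kM$ traversals join two such positions. Thus, the loads in a signature are described by two multisets, each of size at most $4kM=O(k^6)$.
\end{proof}

\begin{lemma}\label{lem:signature}
If two stages have the same signature, then their successors have the same set of signatures.
\end{lemma}
\begin{proof}
Consider extending a walk of $(Q,S)$ at its end $z$ by an edge $e$ that joins $z$ to $v$, where $z,v\notin S$, and then enlarging $S$ to $S'$. The end edges determine whether the extended walk is PC. The vertex $z$ is open. If $v$ is also open, then the signature records the loads of $v$ and $e$. Otherwise, $v$ is not used by $Q$, and both loads are zero. Hence, the signature determines whether the bounds on the loads are respected.

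Since $S\subseteq S'$, every vertex that is open afterward either was open before or equals $v$. The open vertices, and all loads in the new signature, are therefore determined by the old signature, the chosen extension, and $S'$.
\end{proof}

\subsection{Computing a Minimum Routing}
We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Given an instance with $k$ demands, we can find a minimum routing, or decide that no routing exists, in $N^{O(k^6)}$ time.
\end{theorem}
\begin{proof}
Let the length of a stage $(Q,S)$ be that of $Q$; it is at most $4k|V(G)|$. Set $\mathcal L_0=\emptyset$, and perform the following for $j=1,\ldots,4k|V(G)|$.
\begin{enumerate}
\item List the initial stages of length $j$ and all successors of members of $\mathcal L_{j-1}$.
\item Form $\mathcal L_j$ by keeping one listed stage for each signature that occurs.
\item If some $(Q,S)\in\mathcal L_j$ has the prescribed end edges, return $Q$.
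\end{enumerate}
If nothing is returned, report that no routing exists.

Each stage has $O(kN|\mathcal S|)$ successors, so Lemma~\ref{lem:count} gives the running time. Any returned tuple is a routing, by the definition of a stage. Conversely, suppose that a routing exists, and take the sequence given by Theorem~\ref{thm:grow} for a minimum routing $R$. By Lemma~\ref{lem:signature} and induction, for each stage of length $j$ in this sequence, $\mathcal L_j$ contains a stage with the same signature, provided that the algorithm has not already stopped. Therefore, it returns a routing that is no longer than $R$.
\end{proof}

\subsection{Cycles and Paths through Prescribed Vertices}
The next statement answers the question in Section~\ref{sec:intro}.

\begin{corollary}\label{cor:cycle}
Let $v_1,\ldots,v_k$ be distinct vertices of an edge-colored complete graph, where $k\ge 2$. In $N^{O(k^6)}$ time, we can find a shortest PC cycle through all of them, or decide that there is none. The same holds for a PC path from $v_1$ to $v_k$ through all of them. In both problems, the order of the vertices may be prescribed.
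\end{corollary}
\begin{proof}
By trying all orders, we may assume that the order is $v_1,\ldots,v_k$. For a cycle, try every choice of an entering edge and a leaving edge of different colors at each $v_i$. Each choice defines $k$ demands, one from $v_i$ to $v_{i+1}$ for each $i$ modulo $k$. Give each $v_i$ capacity $2$, and give all other vertices and all edges capacity $1$. The end positions exhaust the capacity of each $v_i$. Hence, the routings correspond exactly to the required cycles with the chosen edges, and Theorem~\ref{thm:main} applies.

For a path, use $k-1$ demands, choose only one edge at each of $v_1$ and $v_k$, and give these two vertices capacity $1$.
\end{proof}

\subsection{Arc-disjoint Paths in Semicomplete Multipartite Digraphs}
Finally, Lemma~\ref{lem:digraph} transfers the main theorem to digraphs.

\begin{corollary}\label{cor:smd}
Fix $k$. Let $D$ be a semicomplete multipartite digraph with positive capacities on its vertices and arcs, and let $(s_1,t_1),\ldots,(s_k,t_k)$ be pairs of vertices with $s_i\ne t_i$. In polynomial time, we can find directed paths from $s_i$ to $t_i$, for $1\le i\le k$, that respect the capacities and have minimum total length, or decide that there are none. In particular, the $k$ arc-disjoint paths problem is solvable in polynomial time in this class.
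\end{corollary}
\begin{proof}
In the complete graph $G(D)$, keep the given capacities, and give the edges inside the classes capacity $1$. Try every choice of a first arc leaving each $s_i$ and a last arc entering each $t_i$, and apply Theorem~\ref{thm:main}. By Lemma~\ref{lem:digraph}, the routings are exactly the systems of directed walks that have these end arcs and respect the capacities. A shortest system over all choices consists of paths, because deleting a closed subwalk of a directed walk increases no load. For arc-disjoint paths, take arc capacities $1$ and vertex capacities $\infty$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Each walk of a minimum routing in an edge-colored complete graph splits into a bounded core and two arms (Theorem~\ref{thm:arms}). The arms can be grown together while only a bounded number of vertices remain open (Theorem~\ref{thm:grow}). This yields a polynomial time algorithm for any fixed number of demands (Theorem~\ref{thm:main}), and hence for PC cycles and paths through a fixed number of prescribed vertices. The following problems are not settled here.
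\begin{itemize}
\item Can a minimum routing be found in $f(k)N^{O(1)}$ time for some function $f$?
\item Does Theorem~\ref{thm:main} extend to edge-colored complete multipartite graphs?
\item Is there a polynomial time algorithm for PC Hamilton cycles in complete graphs with three or more colors, as conjectured by Gutin and Kim~\cite{gk}? This is the case in which every vertex is prescribed.
\end{itemize}

\end{document}
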